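\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}

\title[The model problem for QNMs: a short proof]{A short proof of the Fredholm property in the Gajic--Warnick model for quasinormal ringdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gajic and Warnick defined the quasinormal frequencies of a wave equation on the half-line, modelling an asymptotically flat end or an extremal horizon, by showing that the Laplace transformed operator is Fredholm between two Gevrey Hilbert spaces. We give a short proof of their result, for the same potentials and the same spaces. It rests on one a priori estimate and the density of polynomials, and needs neither a regularisation of the operator nor complex scaling. The argument works on a larger set of frequencies. In particular, for potentials which are polynomial in $1/r$, their sector $\abs{\arg s}<\varphi_0\simeq 0.704\pi$ is replaced by $\C\setminus(-\infty,0]$. The meromorphic continuation of the scattering resolvent follows from the formula for the Green's function.
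\end{abstract}

\maketitle

\section{Introduction}

Let $V\geq 0$ be a smooth, decaying potential on $[1,\infty)$. The equation
\begin{equation}\label{we}
-\frac14\frac{\p^2\psi}{\p\tau^2}+\frac{\p^2\psi}{\p r^2}-V(r)\psi=0,\qquad \psi|_{r=1}=0,
\end{equation}
on $\R_{>1}=(1,\infty)$ was studied by Gajic and Warnick \cite{GW} as a model for one angular mode of a wave near one end of a black hole exterior. Solutions of the form $e^{s\tau}w(r)$ are governed by
\[
\hat L_s w:=w''-\Big(\frac{s^2}{4}+V\Big)w .
\]
If $\Re s>0$ then $-s^2/4\notin[0,\infty)$, so $\hat L_s:H^2\cap H^1_0(\R_{>1})\to L^2(\R_{>1})$ has an inverse which is holomorphic in $s$. The damped oscillations which make up ringdown have $\Re s<0$, and there one has to decide which solutions count as outgoing.

At a non-degenerate horizon, where $V$ decays exponentially, they are singled out by Sobolev regularity along a slice which reaches the future horizon \cite{Vasy,Warnick}. The discovery of \cite{GW} is that for potentials decaying like $r^{-2}$, called there type II, the same role is played by Gevrey regularity. Our purpose is to give a simpler proof of this.

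\subsection{Type II potentials}

Put $x=1/r$, $I=(0,1)$ and $W(x)=x^{-2}V(1/x)$. Since $\p_r=-x^2\p_x$, we have
\begin{equation}\label{conj}
\hat L_s\big(e^{-sr/2}u(1/r)\big)=r^{-2}e^{-sr/2}(\LL_su)(1/r),\qquad \LL_su:=(x^2u')'+su'-Wu .
\end{equation}
Thus $\LL_s$ is the Laplace transformed operator for the retarded time $\tau-r/2$.

\begin{Definition}
A function $W\in C^\infty(\overline I)$ is $(\sigma',2)$-Gevrey if there is $K$ such that $\sup_I|W^{(n)}|\leq K(\sigma')^{-n}n!^2$ for all $n\geq0$. The potential $V$ is of type II$_{\sigma'}$ if $x^{-2}V(1/x)$ extends to such a function.
\end{Definition}

The basic examples, which are of type II$_{\sigma'}$ for every $\sigma'>0$, are
\begin{equation}\label{poly}
V(r)=r^{-2}\big(V_0+V_1r^{-1}+\dots+V_pr^{-p}\big).
\end{equation}
For $\sigma>0$ let $X^\sigma\subset Y^\sigma$ be the Gevrey Hilbert spaces of \cite{GW}, which are recalled in \S\ref{spaces}. Elements of $X^\sigma$ vanish at $x=1$. We shall work on the open set
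\begin{equation}\label{Sigma}
\Sigma_\sigma:=\Big\{s\in\C\ \Big|\ \abs s>\sigma+\frac{\min(\Re s,0)^2}{4\sigma}\Big\}.
\end{equation}
Squaring the inequality shows that
\begin{equation}\label{Sigma2}
\text{for }\Re s\leq0:\qquad s\in\Sigma_\sigma\iff\abs{\Im s}>\Big|\sigma-\frac{(\Re s)^2}{4\sigma}\Big| .
\end{equation}
In particular, a non-real $s$ with $\Re s<0$ lies in $\Sigma_\sigma$ for $\sigma=-\frac12\Re s$, and the union of all the $\Sigma_\sigma$ is $\C\setminus(-\infty,0]$.

\begin{Theorem}\label{Thm1}
Let $V$ be of type II$_{\sigma'}$. Then $\hat L_s^{-1}:L^2_c(\R_{>1})\to H^2_{loc}(\R_{>1})$ continues meromorphically, with poles of finite rank, from $\{\Re s>0\}$ to $\bigcup_{\sigma<\sigma'}\Sigma_\sigma$. For the potentials \eqref{poly} it therefore continues to $\C\setminus(-\infty,0]$. If $s\in\Sigma_\sigma$ is a pole and $\sigma<\sigma'$, then $\hat L_sw=0$ has a one-dimensional space of solutions which are outgoing, meaning that $w(r)=e^{-sr/2}u(1/r)$ with $u\in X^\sigma$. This space does not depend on the choice of $\sigma$.
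\end{Theorem}

As in \cite{GW}, the theorem is a consequence of a statement about $\LL_s$ which involves no cut-offs, and which is the main result.

\begin{Proposition}\label{mainprop}
Let $V$ be of type II$_{\sigma'}$ and let $0<\sigma<\sigma'$.
\begin{enumerate}
\item[(i)] The domain $\DD^\sigma=\{u\in X^\sigma\mid\LL_su\in Y^\sigma\}$ is independent of $s$, and the operator $\LL_s:\DD^\sigma\subset X^\sigma\to Y^\sigma$ is closed. It is Fredholm of index $0$ for all $s\in\Sigma_\sigma$.
\item[(ii)] The inverse $\LL_s^{-1}:Y^\sigma\to X^\sigma$ is meromorphic on $\Sigma_\sigma$, with poles of finite rank. The poles, called quasinormal frequencies, are exactly the points where $\LL_s$ has a non-trivial kernel in $\DD^\sigma$. This kernel, the space of quasinormal modes, is then one-dimensional.
\item[(iii)] If $\sigma_1,\sigma_2\in(0,\sigma')$ and $s\in\Sigma_{\sigma_1}\cap\Sigma_{\sigma_2}$, then $\LL_s$ has the same kernel in $\DD^{\sigma_1}$ as in $\DD^{\sigma_2}$. In particular the poles do not depend on $\sigma$.
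\end{enumerate}
\end{Proposition}

Gajic and Warnick work on a set $\Omega_\sigma$, and the union of these sets is the sector $\abs{\arg s}<\varphi_0\simeq0.704\pi$. We check in the Appendix that $\Omega_\sigma\subset\Sigma_\sigma$. The two statements above therefore contain Theorem 1.1 and Proposition 1 of \cite{GW}.

\subsection{Earlier work and the idea of the proof}

The proof in \cite{GW} replaces the coefficient $x^2$ by $\kappa x+x^2$, so that the Fredholm theory for non-degenerate horizons provides solutions. These are shown to be Gevrey regular. The operator is made invertible, uniformly in $\kappa$, by adding a large constant and a finite rank term, and then $\kappa$ is sent to $0$. Further regularity and approximation arguments lead to Theorem \ref{Thm1}. Gevrey estimates of this kind are applied to extremal Reissner--Nordstr\"om in \cite{GW2} and to Kerr in \cite{GW3}.

For analytic potentials, such as \eqref{poly}, the resolvent can also be continued by complex scaling, see \cite{BMB} and \cite[\S2.7]{DZ}. Galkowski and Zworski \cite{GZ} extended that method to Gevrey potentials by splitting off an exponentially decaying part. They reach the set $\{\Re s>-\sigma'\}\setminus(-\infty,0]$ (their spectral parameter is $\lambda=is/2$). They also allow decay like $r^{-1}$, which we do not. Their argument does not give Proposition \ref{mainprop}, and we know of no earlier proof of the Fredholm statement other than the original one. The region in Theorem \ref{Thm1} contains both the sets $\Omega_\sigma$, $\sigma<\sigma'$, and $\{\Re s>-2\sigma'\}\setminus(-\infty,0]$. For type II potentials this is the combination of the two results anticipated in \cite[Remark 4]{GZ}.

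We take from \cite{GW} the function spaces, the treatment of $W$ as a compact perturbation, the estimate at $x=0$, and the idea of differentiating the equation $n$ times and summing multiplier identities in $n$. All that we need of this is proved below. Two changes shorten the argument.

The first is the multiplier. Set $\xi=(n+1)x$. Up to errors of relative size $1/n$, and a boundary term which will have a good sign, the symmetric part of the differentiated operator is multiplication by $2\xi+\Re s$. We use this same function as a weight, in place of the positive weight $1+nx/\sigma$ of \cite{GW}. This produces a square, which controls the solution except at the one value $\xi=-\frac12\Re s$. The antisymmetric part then has to be definite only at that value, and this is precisely condition \eqref{Sigma2}.

The second is that we do not construct solutions for general data. The estimate shows that the range is closed and the index is constant on $\Sigma_\sigma$. It is then enough to solve the equation with $W=0$, one real $s$ and polynomial data, which is done by an explicit integral.

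The only outside results we use are textbook Fredholm theory and Bernstein's approximation theorem. We do not recover the uniformity in $\kappa$ of the estimates in \cite{GW}, and we do not revisit the separate results there on time evolution and on Leaver's method.

\section{The function spaces}\label{spaces}

Fix $\sigma>0$ and write $\xi_n(x):=(n+1)x$. For a function $v\in C^\infty(\overline I)$ we denote by $v_n$ its normalised $n$-th derivative:
\begin{equation}\label{vn}
v_n:=\frac{\sigma^n}{n!\,(n+1)!}\,v^{(n)},\qquad\text{so that}\qquad v_n'=\frac{(n+1)(n+2)}{\sigma}\,v_{n+1}\qquad(n\geq0).
\end{equation}
We set $v_{-1}:=0$. For $k=1,2$ define
\[
E^k_n(v):=\abs{v_n(0)}^2+\int_0^1(1+\xi_n)^k\abs{v_n}^2dx,\qquad \norm vk^2:=\sum_{n=0}^\infty E^k_n(v),
\]
and let
\[
Y^\sigma:=\{f\in C^\infty(\overline I)\mid\norm f1<\infty\},\qquad X^\sigma:=\{u\in C^\infty(\overline I)\mid\norm{u'}2<\infty,\ u(1)=0\},
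\]
with norms $\norm f1$ and $\norm{u'}2$. In \cite{GW} the two weights are $1+nx/\sigma$ and $1+nx/\sigma+(nx/\sigma)^2$, and the boundary terms carry a factor $\sigma$. These weights are comparable to ours uniformly in $n$ and $x$, so the spaces are the same and the norms are equivalent. The norms increase with $\sigma$.

By \eqref{vn},
\begin{equation}\label{sup}
\sup_I\abs{v_n}\leq\abs{v_n(0)}+\norm{v_n'}{L^2(I)}\leq C_\sigma(n+1)^2\norm v1 .
\end{equation}
Hence $X^\sigma$ and $Y^\sigma$ embed continuously in every $C^N(\overline I)$, and compactly by the Arzel\`a--Ascoli theorem. With Fatou's lemma this also shows that they are complete, so they are Hilbert spaces.

\subsection{Compactness}
The next lemma corresponds to the first results of \cite[\S2]{GW}.

\begin{Lemma}\label{compact}
The space $X^\sigma$ embeds compactly in $Y^\sigma$. If $W$ is $(\sigma',2)$-Gevrey with $\sigma'>\sigma$, then multiplication by $W$ is bounded on $Y^\sigma$.
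\end{Lemma}
\begin{proof}
Let $u\in X^\sigma$ and $v=u'$. For $n\geq1$ we have $u_n=\frac{\sigma}{n(n+1)}v_{n-1}$ and $\xi_n\leq2\xi_{n-1}$. Using this for $n>N\geq1$ gives
\[
\norm u1^2\leq C_N\norm u{C^N}^2+2\sigma^2N^{-4}\norm u{X^\sigma}^2 .
\]
A bounded sequence in $X^\sigma$ has a subsequence which converges in every $C^N(\overline I)$. By this inequality the subsequence is Cauchy in $Y^\sigma$.

For the second claim, the Leibniz rule and the bound $j!\,(m+1)!\leq(j+m+1)!$ give
\[
\abs{(Wf)_n}=\Big|\sum_{j+m=n}\frac{\sigma^j(m+1)!}{j!\,(n+1)!}W^{(j)}f_m\Big|\leq K\sum_{j+m=n}\Big(\frac\sigma{\sigma'}\Big)^j\abs{f_m}.
\]
Since $\xi_{j+m}\leq(j+1)\xi_m$, Minkowski's inequality yields $\norm{Wf}1\leq K\sum_{j\geq0}(j+1)^{1/2}(\sigma/\sigma')^j\norm f1$.
\end{proof}

\subsection{Density of polynomials}

\begin{Lemma}\label{dense}
Polynomials are dense in $Y^\sigma$.
\end{Lemma}
\begin{proof}
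By dominated convergence, a family which converges in $C^\infty(\overline I)$ converges in $Y^\sigma$ provided that $E^1_n$ is bounded on the family by a sequence summable in $n$. We apply this twice.

Given $f\in Y^\sigma$ and $\frac12\leq\theta<1$, let $g(x)=f(\theta x)$, so that $g_n(x)=\theta^nf_n(\theta x)$. A change of variables gives $E^1_n(g)\leq4E^1_n(f)$. Hence $g\to f$ in $Y^\sigma$ as $\theta\to1$, and it suffices to approximate $g$ for fixed $\theta$.

Consider the Bernstein polynomials $B_mg=\sum_{k=0}^mg(\frac km)\binom mkx^k(1-x)^{m-k}$. It is classical that $(B_mg)^{(n)}\to g^{(n)}$ uniformly on $\overline I$ for each $n$, and that for $n\leq m$
\[
(B_mg)^{(n)}(x)=\frac{m!}{(m-n)!}\sum_{k=0}^{m-n}(\Delta^ng)\big(\tfrac km\big)\binom{m-n}kx^k(1-x)^{m-n-k},
\]
where $\Delta$ is the forward difference with step $1/m$, see \cite[\S\S6.2--6.3]{Davis}. As $\abs{\Delta^ng}\leq m^{-n}\sup|g^{(n)}|$, we have $\sup|(B_mg)^{(n)}|\leq\sup|g^{(n)}|$ for all $m$ and $n$. By \eqref{sup},
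\[
E^1_n(B_mg)\leq(n+3)\sup_I\abs{g_n}^2\leq C(n+1)^5\theta^{2n}\norm f1^2 .
\]
This is summable, so $B_mg\to g$ in $Y^\sigma$.
\end{proof}

\section{The Laplace transformed operator}

The map $u\mapsto u'$ is bounded from $X^\sigma$ to $Y^\sigma$ by definition, and $u\mapsto Wu$ is compact by Lemma \ref{compact}. Consequently
\[
\DD^\sigma=\{u\in X^\sigma\mid(x^2u')'\in Y^\sigma\},
\]
which depends on neither $s$ nor $W$. Convergence in $X^\sigma$ or $Y^\sigma$ implies convergence in $C^2(\overline I)$. So $\LL_s$ is closed, and $\DD^\sigma$ is a Hilbert space with $\norm u{\DD^\sigma}^2=\norm{u'}2^2+\|(x^2u')'\|_1^2$. From now on we regard $\LL_s$ as a bounded operator $\DD^\sigma\to Y^\sigma$ depending affinely on $s$. We write
\[
\LL^0_su:=(x^2u')'+su'
\]
for the operator without potential. Proposition \ref{mainprop} will follow from:

\begin{Theorem}\label{mainthm}
For every $s\in\Sigma_\sigma$ the operator $\LL^0_s:\DD^\sigma\to Y^\sigma$ is Fredholm of index $0$.
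\end{Theorem}

Call a bounded operator between Banach spaces \emph{semi-Fredholm} if it has closed range and finite dimensional kernel. Its index $\dim\ker-\dim\operatorname{coker}$ lies in $\mathbb Z\cup\{-\infty\}$. We use three standard facts. For the first two see \cite[\S19.1]{Hormander}, and for the third \cite[Theorem C.8]{DZ}.
\begin{enumerate}
\item[(F1)] If $A$ is bounded, $K$ is compact and $\|u\|\leq C(\|Au\|+\|Ku\|)$ for all $u$, then $A$ is semi-Fredholm.
\item[(F2)] A semi-Fredholm operator stays semi-Fredholm, with the same index, under perturbations which are compact or sufficiently small in norm.
\item[(F3)] If a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point, then its inverse is meromorphic, with poles of finite rank.
\end{enumerate}

The set $\Sigma_\sigma$ is connected. Indeed, without leaving it we can move any point vertically away from the real axis until $\abs{\Im s}$ exceeds the right side of the inequality in \eqref{Sigma}, and then to the right into the half-plane $\{\Re s>\sigma\}\subset\Sigma_\sigma$. We also need a simple uniqueness statement.

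\begin{Lemma}\label{inj}
If $\Re s>\sup_I\abs W$ then $\LL_s$ is injective on $\DD^\sigma$.
\end{Lemma}
\begin{proof}
Multiply $\LL_su=0$ by $\overline{u'}$, take the real part and integrate. Since $u(1)=0$ we have $\norm u{L^2}\leq\norm{u'}{L^2}$, and so
\[
\frac12\abs{u'(1)}^2+\int_0^1(x+\Re s)\abs{u'}^2dx=\Re\int_0^1Wu\,\overline{u'}\,dx\leq\sup_I\abs W\int_0^1\abs{u'}^2dx .
\]
Thus $u'=0$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Since $\LL_s-\LL_s^0$ is compact, Theorem \ref{mainthm} and (F2) complete the proof of (i).

By (i) and Lemma \ref{inj}, $\LL_s$ is invertible for large real $s$. By (F3), $\LL_s^{-1}:Y^\sigma\to\DD^\sigma\subset X^\sigma$ is meromorphic on $\Sigma_\sigma$ with poles of finite rank. If $\LL_{s_0}$ is injective then it is invertible, and $s_0$ is not a pole. If instead $\LL_{s_0}u=0$ with $u\neq0$, then $\LL_s^{-1}u'=u/(s-s_0)$, and $s_0$ is a pole. The equation is regular on $(0,1]$ and $u(1)=0$, so an element of the kernel is determined by $u'(1)$. This proves (ii).

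For (iii) let $\sigma_1<\sigma_2$, so that $\DD^{\sigma_2}\subset\DD^{\sigma_1}$. The two kernels are nested and have dimension at most one. They therefore agree if the kernel in $\DD^{\sigma_2}$ is non-trivial. If it is trivial, then $\LL_s\DD^{\sigma_2}=Y^{\sigma_2}$, so the closed subspace $\LL_s\DD^{\sigma_1}$ of $Y^{\sigma_1}$ contains all polynomials. By Lemma \ref{dense} it is all of $Y^{\sigma_1}$. As the index is $0$, the kernel in $\DD^{\sigma_1}$ is trivial too.
\end{proof}

It remains to prove Theorem \ref{mainthm}. The equation $\LL^0_su=f$ is of first order in $v=u'$, and we state the estimate in that form.

\begin{Theorem}\label{est}
Let $s\in\Sigma_\sigma$. There are $C$ and $N$, depending only on $s$ and $\sigma$, such that if $v\in C^\infty(\overline I)$ satisfies $\norm v2<\infty$ and $f:=(x^2v)'+sv$ lies in $Y^\sigma$, then
\[
\norm v2\leq C\big(\norm f1+\norm v{C^N}\big).
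\]
\end{Theorem}
\begin{proof}
Write $E_n=E_n^2(v)$. Constants may depend on $s$ and $\sigma$, but not on $n$ or $v$. It suffices to prove
\begin{equation}\label{goal}
\norm v2^2\leq C\mathcal R,\qquad\text{where}\quad\mathcal R:=\norm f1\norm v2+\sum_{n=0}^\infty\frac{E_n}{n+1}.
\end{equation}
Indeed, the last sum is at most $C_N\norm v{C^N}^2+N^{-1}\norm v2^2$, and for large $N$ the second term can be absorbed on the left.

Differentiating the equation $n$ times gives
\[
f^{(n)}=x^2v^{(n+1)}+(2(n+1)x+s)v^{(n)}+n(n+1)v^{(n-1)},
\]
which in the notation \eqref{vn} reads
\begin{equation}\label{rec}
f_n=x^2v_n'+(2\xi_n+s)v_n+\sigma v_{n-1}\qquad(n\geq0).
\end{equation}
We evaluate this at $x=0$, and then take the real and imaginary parts of its product with $\overline{v_n}$.

\emph{The boundary values.} We have $sv_n(0)=f_n(0)-\sigma v_{n-1}(0)$. If $\beta$ is the $\ell^2$ norm of the sequence $(v_n(0))$, it follows that $(\abs s-\sigma)\beta\leq\norm f1$. Since $\abs s>\sigma$ and $\beta\leq\norm v2$,
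\begin{equation}\label{bdy}
\sum_{n=0}^\infty\abs{v_n(0)}^2\leq C\mathcal R .
\end{equation}

\emph{The real part.} Put $h(\xi):=2\xi+\Re s$. For $n\geq1$ we have $v_n=\frac\sigma{n(n+1)}v_{n-1}'$, so
\[
\Re(f_n\overline{v_n})=h(\xi_n)\abs{v_n}^2+\frac{x^2}2\big(\abs{v_n}^2\big)'+\frac{\sigma^2}{2n(n+1)}\big(\abs{v_{n-1}}^2\big)' .
\]
Multiply by $h(\xi_n)$ and integrate by parts:
\begin{align*}
&\int_0^1h(\xi_n)^2\abs{v_n}^2dx+\frac{h(n+1)}2\Big(\abs{v_n(1)}^2+\frac{\sigma^2}{n(n+1)}\abs{v_{n-1}(1)}^2\Big)\\
&\qquad=\int_0^1h(\xi_n)\Re(f_n\overline{v_n})\,dx+\frac1{n+1}\int_0^1\big(3\xi_n^2+\xi_n\Re s\big)\abs{v_n}^2dx\\
&\qquad\qquad+\frac{\sigma^2}n\int_0^1\abs{v_{n-1}}^2dx+\frac{\sigma^2\Re s}{2n(n+1)}\abs{v_{n-1}(0)}^2 .
\end{align*}
If $n>\abs s$ then $h(n+1)>0$, and we may drop the terms at $x=1$. The right side is at most $C\big(\norm{f_n}{L^2}E_n^{1/2}+\frac{E_n}{n+1}+\frac{E_{n-1}}n\big)$. For the finitely many $n\leq\abs s$, the integral of $h(\xi_n)^2\abs{v_n}^2$ is trivially at most $C\frac{E_n}{n+1}$. Summing and using the Cauchy--Schwarz inequality,
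\begin{equation}\label{re}
\sum_{n=0}^\infty\int_0^1h(\xi_n)^2\abs{v_n}^2dx\leq C\mathcal R .
\end{equation}

\emph{The imaginary part.} Put $J_n:=\Im(v_{n+1}\overline{v_n})$, so that $J_{-1}=0$. Since $x^2v_n'=\sigma^{-1}\xi_n\xi_{n+1}v_{n+1}$,
\[
\Im(f_n\overline{v_n})=(\Im s)\abs{v_n}^2+\frac{\xi_n\xi_{n+1}}\sigma J_n-\sigma J_{n-1}.
\]
Integrate and sum over $n$. Each series converges absolutely because $\norm v2<\infty$, so we may shift the index in the last one. This gives
\[
\abs{\Im s}\sum_{n=0}^\infty\int_0^1\abs{v_n}^2dx\leq\norm f1\norm v2+\sum_{n=0}^\infty\int_0^1\Big|\sigma-\frac{\xi_n\xi_{n+1}}\sigma\Big|\abs{J_n}dx .
\]
Put $q(\xi):=\abs{\sigma-\xi^2/\sigma}$. We have $\abs{J_n}\leq\frac12(\abs{v_n}^2+\abs{v_{n+1}}^2)$, and $\abs{\xi_n\xi_{n+1}-\xi_m^2}=\xi_m^2/(m+1)$ for both $m=n$ and $m=n+1$. Hence
\[
\Big|\sigma-\frac{\xi_n\xi_{n+1}}\sigma\Big|\abs{J_n}\leq\frac12\sum_{m=n}^{n+1}\Big(q(\xi_m)+\frac{\xi_m^2}{\sigma(m+1)}\Big)\abs{v_m}^2,
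\]
and therefore
\begin{equation}\label{im}
\sum_{n=0}^\infty\int_0^1\big(\abs{\Im s}-q(\xi_n)\big)\abs{v_n}^2dx\leq C\mathcal R .
\end{equation}

\emph{Conclusion.} The functions $h(\xi)^2/(1+\xi)^2$ and $(\abs{\Im s}-q(\xi))/(1+\xi)^2$ extend continuously to the compact interval $[0,\infty]$. The first is positive there, except at $\xi=-\frac12\Re s$ when $\Re s\leq0$. By \eqref{Sigma2}, the second is positive at that point, and hence near it. So for $M$ large there is $c>0$ with
\[
Mh(\xi)^2+\abs{\Im s}-q(\xi)\geq c(1+\xi)^2\qquad\text{for all }\xi\geq0 .
\]
Adding \eqref{bdy}, \eqref{im} and $M$ times \eqref{re} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{est} to $v=u'$, and note that $(x^2u')'=\LL_s^0u-su'$. We obtain
\[
\norm u{\DD^\sigma}\leq C\big(\|\LL_s^0u\|_{Y^\sigma}+\norm u{C^{N+1}}\big)\qquad(u\in\DD^\sigma).
\]
Since $\DD^\sigma$ embeds compactly in $C^{N+1}(\overline I)$, (F1) shows that $\LL^0_s$ is semi-Fredholm for all $s\in\Sigma_\sigma$. By (F2) its index is constant on this connected set. It is thus enough to show that $\LL^0_s$ is bijective for one real $s>\sigma$.

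It is injective by Lemma \ref{inj} with $W=0$. Its range is closed, so by Lemma \ref{dense} it is surjective if the range contains the polynomials. Let
\[
v(x):=\int_0^\infty\frac{e^{-st}}{(1+tx)^2}\,dt .
\]
From $\p_x\big(x^2(1+tx)^{-2}\big)=-\p_t(1+tx)^{-2}$ and an integration by parts in $t$, we find $(x^2v)'+sv=1$. Moreover
\[
\abs{v_n}\leq\frac{\sigma^n}{n!}\int_0^\infty t^ne^{-st}dt=\frac{\sigma^n}{s^{n+1}},
\]
so $\norm v2<\infty$. The primitive of $v$ which vanishes at $x=1$ therefore lies in $\DD^\sigma$, and $1$ is in the range. For each $k\geq0$ the range also contains
\[
\LL^0_s\Big(\frac{x^{k+1}-1}{k+1}\Big)=(k+2)x^{k+1}+sx^k .
\]
By induction it contains every power of $x$.
\end{proof}

The part of $\p\Sigma_\sigma$ with $\Re s\leq-2\sigma$ cannot be improved. It is the curve $\abs s-\abs{\Im s}=2\sigma$. By \cite[Appendix]{GZ}, for $\Re s<0$ the function $e^{s/x}$ is $(\rho,2)$-Gevrey with $\rho=\frac12(\abs s-\abs{\Im s})$. So for every $s$ beyond that curve, $e^{s/x}-e^s$ lies in $\DD^\sigma$ and is annihilated by $\LL^0_s$. We make no use of this remark.

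\section{Connection to the scattering resolvent}

Here $L^2_c(\R_{>1})$ consists of the $L^2$ functions which vanish for large $r$. A family of maps $L^2_c\to H^2_{loc}$ is meromorphic if, for every $R>1$, it is meromorphic as a family $L^2(1,R)\to H^2(1,R)$. The classical Green's function of $\hat L_s$ is built from two homogeneous solutions, and Proposition \ref{mainprop} supplies the one attached to $r=\infty$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $\Sigma=\bigcup_{\sigma<\sigma'}\Sigma_\sigma$. This set is connected and contains $\{\Re s>0\}$. By Proposition \ref{mainprop} the quasinormal frequencies have no accumulation point in it. For $\sigma<\sigma'$ we have $W\in Y^\sigma$ by Lemma \ref{compact}. Since $\LL_s1=-W$, the function
\[
U(s,\cdot):=1+\LL_s^{-1}W\in C^\infty(\overline I)
\]
satisfies $\LL_sU=0$ and $U(s,1)=1$. The domains $\DD^\sigma$ are nested, so the definitions of $U$ on different sets $\Sigma_\sigma$ agree on the overlaps. Thus $U$ is meromorphic on $\Sigma$ with values in $C^2(\overline I)$, and has poles only at quasinormal frequencies. By \eqref{conj},
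\[
w_s(r):=e^{-s(r-1)/2}\,U(s,1/r)
\]
solves $\hat L_sw_s=0$ with $w_s(1)=1$.

Let $\phi_s$ and $\chi_s$ be the solutions of $\hat L_sw=0$ with $(w(1),w'(1))$ equal to $(0,1)$ and $(1,0)$ respectively. They are entire in $s$ with values in $C^2[1,R]$, for every $R$. For $g\in L^2_c$ put
\[
G_sg(r):=-w_s(r)\int_1^r\phi_s\,g\,d\rho-\phi_s(r)\int_r^\infty w_s\,g\,d\rho .
\]
The Wronskian $w_s\phi_s'-w_s'\phi_s$ equals $1$, so $G_sg\in H^2_{loc}$, $\hat L_sG_sg=g$ and $G_sg(1)=0$. For large $r$, $G_sg$ is a multiple of $w_s$. When $\Re s>0$ this decays exponentially together with its derivatives, and so $G_sg=\hat L_s^{-1}g$.

Now $w_s=\chi_s+m(s)\phi_s$, where $m(s):=w_s'(1)$ is meromorphic on $\Sigma$. Hence $G_s$ is the sum of an entire family of operators and
\[
g\mapsto-m(s)\,\phi_s\int_1^\infty\phi_s\,g\,d\rho .
\]
It follows that $G_s$ is a meromorphic continuation of $\hat L_s^{-1}$ to $\Sigma$, that its poles have finite rank, and that each pole is a quasinormal frequency. By \eqref{conj}, the outgoing solutions of $\hat L_sw=0$ correspond exactly to the kernel of $\LL_s$ in $\DD^\sigma$. The remaining claims are therefore parts (ii) and (iii) of Proposition \ref{mainprop}.
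\end{proof}

\appendix
\section{Comparison of the domains}

The domain used in \cite[\S4]{GW} is $\Omega_\sigma=\Omega^1_\sigma\cap(\Omega^2_\sigma\cup\Omega^3_\sigma)$. With $b:=-\Re s$, the three sets are defined by the conditions
\begin{align*}
\Omega^1_\sigma:&\quad\abs s>\sigma\ \text{ if }b<0,\qquad\abs{\Im s}>\sigma\ \text{ if }b\geq0;\\
\Omega^2_\sigma:&\quad\abs s>\sigma+b\quad\text{and}\quad\sigma>\frac{b\abs s}{2(\abs s-b)};\\
\Omega^3_\sigma:&\quad\abs s>\sigma+b+\frac1\sigma\Big(\frac b2-\sigma+\frac{\sigma b}{\abs s}\Big)^2 .
\end{align*}

\begin{Lemma}
$\Omega_\sigma\subset\Sigma_\sigma$ for every $\sigma>0$.
\end{Lemma}
\begin{proof}
Let $s\in\Omega_\sigma$. If $b<0$, the conditions defining $\Omega^1_\sigma$ and $\Sigma_\sigma$ coincide. If $0\leq b\leq4\sigma$, then membership of either $\Omega^2_\sigma$ or $\Omega^3_\sigma$ gives $\abs s>\sigma+b\geq\sigma+b^2/(4\sigma)$. If $b>4\sigma$, then $s\notin\Omega^2_\sigma$, since that would force $\sigma>b/2$. So $s\in\Omega^3_\sigma$, and
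\[
\abs s>\sigma+b+\frac1\sigma\Big(\frac b2-\sigma\Big)^2=2\sigma+\frac{b^2}{4\sigma}.\qedhere
\]
\end{proof}

\end{document}
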